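# A short proof of the Fila–Lankeit theorem on lack of smoothing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fila and Lankeit showed that $u_t=\Delta u+uu_r^3$ has global bounded solutions in a ball whose gradient is infinite at the centre for all $t>0$. We give a short proof. In the variable $r^{1/3}$ the singular steady state is linear, and the construction reduces to one Lipschitz bound, which follows from the maximum principle. The proof also removes the restriction on the radius and the assumption that the initial datum is close to the steady state, and it gives a weak solution in dimension two.

## 1. Known results and the theorem

Let $n\ge2$, $B_R=\{x\in\mathbb R^n:|x|<R\}$, $r=|x|$ and $u_r=\frac{x}{|x|}\cdot\nabla u$. We identify radial functions with their profiles. Put

$$u^*(r)=-\alpha r^{1/3},\qquad \alpha=(9n-15)^{1/3},$$

and consider

$$
\begin{cases}
u_t=\Delta u+uu_r^3 &\text{in }(B_R\setminus\{0\})\times(0,\infty),\\
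u(0,t)=0,\quad u(\cdot,t)|_{\partial B_R}=u^*(R) &\text{for }t>0,\\
u(\cdot,0)=u_0 &\text{in }\overline B_R.
\end{cases}\tag{1}
$$

A *classical solution* is a solution in $C(\overline B_R\times[0,\infty))\cap C^{2,1}((B_R\setminus\{0\})\times(0,\infty))$. We assume that $u_0\in C([0,R])\cap C^2((0,R])$ is radial and that, for some $K\ge1$,

$$u_0(0)=0,\qquad u_0(R)=u^*(R),\qquad u_0\le u^*,\qquad Ku^*_r\le u_0'\le0 .\tag{2}$$

### Previous results

Fila and Lankeit [2, Theorems 1–3] assume (2), the restriction $R^2<\frac38(3n-5)(2n-3)^3$, and the closeness condition

$$u^*-u_0=O(r^\gamma)\ \text{ as } r\to0,\qquad \gamma=n-\tfrac32+\nu,\quad \nu=\tfrac16\sqrt{36n^2-96n+61}.\tag{3}$$

Their main theorem states that (1) has a classical solution, unique among those with $u_r\le0$, and that $u_r(r,t)\to-\infty$ as $r\to0$ for every $t>0$. They also show that (3) persists for $t>0$, that $u\to u^*$ uniformly at an exponential rate, and that $u$ is a weak solution across the origin if $n\ge3$.

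I know of no other proof of these results. Interior gradient blow-up for the one-dimensional equation is due to Angenent and Fila [1]. Lindgren and Takahashi [5] have since constructed moving gradient singularities for a different equation, the evolutionary $p$-Laplace equation.

### The theorem

**Theorem.** *Let $n\ge2$ and $R>0$, and assume (2). Then (1) has exactly one classical solution $u$. It is radial and has the following properties.*

**(a)** *$Ku^*\le u\le u^*$ and $6Ku_r^*\le u_r\le0$ for $0<r<R$ and $t>0$.*

**(b)** *$0\le u^*-u\le K|u^*|\,e^{-\mu t}$, where $\mu=2(3n-5)/(9R^2)$.*

**(c)** *If (3) holds, then $0\le u^*-u\le Cr^\gamma$ with $C$ independent of $t$.*

**(d)** *For every $t>0$, $r^{2/3}u_r(r,t)\to-\alpha/3$ as $r\to0$. In particular, $u_r(r,t)\to-\infty$.*

**(e)** *The functions $\nabla u$ and $uu_r^3$ lie in $L^1(B_R\times(0,T))$ for every finite $T$, and*

$$-\iint u\varphi_t=-\iint\nabla u\cdot\nabla\varphi+\iint uu_r^3\varphi\qquad\text{for all }\varphi\in C_c^\infty(B_R\times(0,\infty)).$$

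### What is new

The main contribution is the proof. The argument in [2] takes more than twenty lemmas. The table shows what replaces its main ingredients.

| In [2] | Here |
|---|---|
| Modified initial data, time-dependent boundary data and a truncated nonlinearity | The original equation and datum, restricted to an annulus |
| Two Bernstein estimates, for $u_r^2$ and for $(r-\delta)_+^{p+3}u_r^p$ | One constant bound for the derivative in the variable $r^{1/3}$ |
| Hölder estimates up to the boundary and a diagonal argument | The approximations are uniformly Cauchy, by comparison |
| A Bessel-function barrier | Power barriers |

The theorem contains Theorems 1–3 of [2] and strengthens them:

- The radius is arbitrary, and (3) is needed only in (c).
- Uniqueness holds among all classical solutions.
- The weak formulation holds for $n=2$.
- The gradient bound is uniform in time and has the sharp order $r^{-2/3}$. The bound in [2] is $C(p,T)\,r^{-1-3/p}$ for $t\le T$ and even $p\ge4$.

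From [2] I keep the exhaustion by annuli, the use of the sign of $u_r$ in comparison arguments, and the idea of finding barriers by linearising at $u^*$. Applying the maximum principle to a derivative is a classical idea going back to Bernstein. The rescaling in Step 4 is also a standard device. No result of [2] is used.

## 2. Preliminaries

### Two textbook facts

Besides the linear weak maximum principle, we use two standard facts about the one-dimensional equation $w_t=w_{rr}+F(r,w,w_r)$ with smooth $F$. Neither requires a growth or structure condition on $F$, and we apply both only away from $r=0$.

**(A) Local existence and continuation.** *Let $w_0\in C^2([a,b])$. There is a solution on a maximal time interval $[0,T)$ with initial value $w_0$ and constant boundary values $w_0(a)$, $w_0(b)$. It is smooth in $(a,b)\times(0,T)$, and $w,w_r$ are continuous on $[a,b]\times[0,T)$. If $w$ and $w_r$ are bounded, then $T=\infty$.*

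See [3, §§3.3 and 3.5]. One subtracts the affine function with the given boundary values and works with the Dirichlet Laplacian on $L^2(a,b)$. Its fractional power space $X^\theta$ embeds in $C^1([a,b])$ for $\frac34<\theta<1$.

**(B) Interior compactness.** *Suppose that $C^{2,1}$ solutions $w_j$ on an open set $Q$ converge uniformly to $w$, and that the $\partial_rw_j$ are locally bounded, uniformly in $j$. Then $w_j\to w$ in $C^{2,1}_{\rm loc}(Q)$.*

Indeed, $(\partial_t-\partial_r^2)w_j$ is locally uniformly bounded. Interior $L^p$ estimates therefore give local Hölder bounds for $w_j$ and $\partial_rw_j$. Interior Schauder estimates then give local $C^{2+\beta,1+\beta/2}$ bounds [4, Ch. IV, §§9–10], and the Arzelà–Ascoli theorem applies.

### Comparison

**Lemma.** *Let $D=\{a<|x|<R\}$ with $0\le a<R$. Let $u,w\in C(\overline D\times[0,T))\cap C^{2,1}(D\times(0,T))$ satisfy*

$$u_t-\Delta u-uu_r^3\le w_t-\Delta w-ww_r^3,$$

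*and suppose that $u_r\le0$ or $w_r\le0$. If $\delta\ge0$ and $u\le w+\delta$ on the parabolic boundary, then $u\le w+\delta$ everywhere.*

*Proof.* Otherwise there are $T'<T$ and $\eta>0$ such that the maximum of $u-w-\eta t$ over $\overline D\times[0,T']$ exceeds $\delta$. It is attained in $D\times(0,T']$. At that point $u>w$ and $u_r=w_r\le0$, so

$$\eta\le(u-w)_t\le\Delta(u-w)+(u-w)u_r^3\le0,$$

a contradiction. ∎

### The change of variables

Put

$$m=3n-5\ge1,\qquad s=(r/R)^{1/3},\qquad \tau=\frac t{9R^2},\qquad u(r,t)=u^*(R)\,U(s,\tau).$$

Since $r\partial_r=\frac13s\partial_s$ and $u^*(R)^3=-3mR$, on radial functions we have

$$9r^2\partial_t=s^6\partial_\tau,\qquad 9r^2\Delta=s^2\partial_s^2+ms\,\partial_s,\qquad 9r^2u_r^3=-mU_s^3 .$$

Hence $9r^2(u_t-\Delta u-uu_r^3)=u^*(R)\,\mathcal N[U]$, where

$$\mathcal N[U]=s^6U_\tau-s^2U_{ss}-msU_s+mUU_s^3 .$$

Constants solve $\mathcal N[U]=0$. So does $U=s$, which corresponds to $u^*$. We have $u/u^*=U/s$ and $u_r/u_r^*=U_s$, so (2) becomes

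$$U_0(0)=0,\qquad U_0(1)=1,\qquad U_0\ge s,\qquad 0\le U_0'\le K.\tag{4}$$

The change of variables is a diffeomorphism for $r>0$, so (A) and (B) apply to $\mathcal N[U]=0$ in $\{s>0\}$. The Lemma takes the following form on any interval $[\varepsilon,1]$ with $0\le\varepsilon<1$.

> **Comparison.** Suppose that $\mathcal N[U]\le\mathcal N[V]$ and that $U$ or $V$ is nondecreasing in $s$. If $\delta\ge0$ and $U\le V+\delta$ on the parabolic boundary, then $U\le V+\delta$ everywhere.

## 3. Proof of the theorem

### Step 1. A Lipschitz bound on annuli

Fix $\varepsilon\in(0,1)$. Let $U=U^\varepsilon$ be the solution of $\mathcal N[U]=0$ on $[\varepsilon,1]\times[0,T)$ given by (A), with $U=U_0$ on the whole parabolic boundary. We claim that

$$s\le U\le Ks,\qquad 0\le U_s\le6K.\tag{5}$$

By (4), the line $\ell(s)=U_0(\varepsilon)+K(s-\varepsilon)$ satisfies $s\le U_0\le\ell\le Ks$ on $[\varepsilon,1]$. In particular, $\mathcal N[\ell]=mK(K^2\ell-s)\ge0$. Comparison with the nondecreasing functions $U_0(\varepsilon)$, $\ell$, $s$ and $1$ gives

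$$U_0(\varepsilon)\le U\le\ell\qquad\text{and}\qquad s\le U\le1 .$$

This proves the first half of (5). Moreover, the first pair of inequalities are equalities at $s=\varepsilon$, and the second pair are equalities at $s=1$. Together with (4), this shows that $P=U_s$ satisfies $0\le P\le K$ on the parabolic boundary.

Differentiating $U_\tau=s^{-4}U_{ss}+ms^{-5}U_s-ms^{-6}UU_s^3$ with respect to $s$ gives

$$s^6P_\tau=s^2P_{ss}+bP_s-cP,\tag{6}$$

where

$$b=(m-4)s-3mUP^2,\qquad c=5m+mP^2\Big(P-\frac{6U}s\Big).$$

On each rectangle $[\varepsilon,1]\times[0,T']$ with $T'<T$, this is a linear uniformly parabolic equation for $P$ with bounded coefficients. The maximum principle gives $P\ge0$.

Suppose that the maximum of $P$ on the rectangle exceeds $6K$. It is attained off the parabolic boundary, at a point where $P_\tau\ge0$, $P_s=0$ and $P_{ss}\le0$. Since $U/s\le K$, we also have $cP>0$ there. This contradicts (6).

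Thus (5) holds, and $T=\infty$ by (A).

### Step 2. Existence, uniqueness and (a)

Extend $U^\varepsilon$ continuously to $[0,1]\times[0,\infty)$ by setting $U^\varepsilon=U_0$ for $s\le\varepsilon$. Then $0\le U^\varepsilon\le Ks$ everywhere.

Let $\varepsilon'<\varepsilon$. For $s\le\varepsilon$ we have

$$|U^\varepsilon-U^{\varepsilon'}|\le K\varepsilon .$$

The two functions agree at $\tau=0$ and at $s=1$, so comparison on $[\varepsilon,1]$ gives the same bound everywhere.

Therefore $U^\varepsilon$ converges uniformly on $[0,1]\times[0,\infty)$ as $\varepsilon\to0$. From now on $U$ denotes the limit. It is continuous and equals $U_0$ on the parabolic boundary. By (5) and (B), it is a $C^{2,1}$ solution of $\mathcal N[U]=0$ in $(0,1)\times(0,\infty)$, and it satisfies (5).

The corresponding $u$ is a classical solution of (1) satisfying (a). Since $u_r\le0$, the Lemma with $a=\delta=0$, applied in both directions, shows that every classical solution equals $u$, whether or not it is assumed radial.

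### Step 3. Power barriers: (b) and (c)

If $v\ge0$ and $v_s\ge0$, then $(s+v)(1+v_s)^3\ge s+v+3sv_s$. Hence

$$\mathcal N[s+v]\ \ge\ \mathcal Lv:=s^6v_\tau-s^2v_{ss}+2msv_s+mv.\tag{7}$$

Take $v=Ke^{-2m\tau}s^{q(\tau)}$ with $q(\tau)=2-e^{-\tau}$. Since $1\le q\le2\le2m$, $0<q'\le1$ and $s^6|\log s|\le1$ on $(0,1)$,

$$\frac{\mathcal Lv}v=s^6(-2m+q'\log s)+3m+(q-1)(2m-q)\ \ge\ m-1\ \ge\ 0 .$$

Also $U\le s+v$ on the parabolic boundary, because $v(s,0)=Ks$. Comparison and (5) give

$$0\le U(s,\tau)-s\le Ke^{-2m\tau}s^{q(\tau)}.\tag{8}$$

As $s^q\le s$, this proves (b).

For (c), put $k=3\gamma$. Since $2m+1=6n-9$ and $(2m+1)^2+4m=36\nu^2$, the number $k$ is the positive root of $k^2-(2m+1)k-m=0$. Thus $\mathcal L(s^k)=0$. Condition (3) says that $U_0\le s+Cs^k$ on $[0,1]$ for some $C>0$. By (7) and comparison, $U\le s+Cs^k$ for all $\tau$. This is (c).

### Step 4. The singularity: (d)

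Fix $\tau_0>0$. For $0<\rho<\frac12$ with $\rho^6<\tau_0/2$, define

$$Z_\rho(s,\tau)=\rho^{-1}U(\rho s,\ \tau_0+\rho^6\tau),\qquad (s,\tau)\in(0,2)\times(-1,1).$$

This scaling preserves the equation, so $\mathcal N[Z_\rho]=0$. By (5) and (8),

$$0\le\partial_sZ_\rho\le6K,\qquad 0\le Z_\rho-s\le2K(2\rho)^{q(\tau_0/2)-1}.$$

Since $q(\tau_0/2)>1$, we have $Z_\rho\to s$ uniformly as $\rho\to0$. By (B),

$$U_s(\rho,\tau_0)=\partial_sZ_\rho(1,0)\longrightarrow1 .$$

As $U_s=u_r/u_r^*$ and $u_r^*=-\frac\alpha3r^{-2/3}$, this proves (d).

### Step 5. The equation across the origin: (e)

By (a), $|\nabla u|\le Cr^{-2/3}$ and $|uu_r^3|\le Cr^{-5/3}$, uniformly in $t$. Both bounds are integrable on $B_R$ because $n\ge2$.

Multiply the equation by $\varphi\in C_c^\infty(B_R\times(0,\infty))$ and integrate by parts over $\{\rho<|x|<R\}\times(0,\infty)$. The only boundary term is

$$\int_0^\infty\!\!\int_{|x|=\rho}u_r\varphi\,dS\,dt=O(\rho^{\,n-5/3}).$$

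Letting $\rho\to0$ gives (e) and completes the proof. ∎

**Remark.** The explicit bound obtained inside the proof in [2] also follows from (7), now for every $R$. In the original variables,

$$\mathcal L=9r^2(\partial_t-\partial_r^2)+18(n-2)\,r\partial_r+m .$$

Let $\lambda>0$ be such that $\lambda R$ is below the first positive zero of $J_\nu'$. The function $v=Ce^{-\lambda^2t}r^{n-3/2}J_\nu(\lambda r)$ used in [2] is then nonnegative and nondecreasing on $[0,R]$, and $\mathcal Lv=0$ by Bessel's equation. Under (3), $U_0\le s+v(\cdot,0)$ for large $C$. Comparison gives

$$0\le u^*-u\le C'e^{-\lambda^2t}r^{n-3/2}J_\nu(\lambda r).$$

## References

1. S. B. Angenent and M. Fila, *Interior gradient blow-up in a semilinear parabolic equation*, Differential Integral Equations **9** (1996), 865–877.
2. M. Fila and J. Lankeit, *Lack of smoothing for bounded solutions of a semilinear parabolic equation*, Adv. Nonlinear Anal. **9** (2020); arXiv:1903.08899. All comparisons above refer to the arXiv version.
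3. D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Mathematics 840, Springer, 1981.
4. O. A. Ladyženskaja, V. A. Solonnikov and N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, Translations of Mathematical Monographs 23, American Mathematical Society, 1968.
5. E. Lindgren and J. Takahashi, *Moving gradient singularity for the evolutionary $p$-Laplace equation*, arXiv:2411.00993.
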